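\documentclass[a4paper,12pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\vv}{\varphi}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diag}{diag}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{prob}[thm]{Problem}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\begin{center}
{\Large\bf Non-uniqueness in Borg's two-spectra problem\\[0.2cm] for higher-order differential operators}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.5cm}

{\bf Abstract.} By Borg's theorem, two spectra determine the potential of a Sturm--Liouville operator. For operators of even order $n\ge4$ with one unknown potential, analogs of this theorem are known for small and for piecewise analytic potentials. We prove that, without such restrictions, it is false for every even $n\ge4$. For any two sets of real separated self-adjoint boundary conditions satisfying an explicit non-degeneracy condition, there are distinct real potentials with the same two spectra. Moreover, no finite number of additional continuous measurements restores uniqueness. In particular, the Weyl function does not determine the potential, even if all the other coefficients are known. For $(-1)^my^{(2m)}+qy$ with Dirichlet and Dirichlet--Neumann type conditions, uniqueness fails on an open set of potentials adjoining a multiple of $\cos3\pi x$.

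\section{Introduction}

We consider the differential equation
\begin{equation}\label{eq}
(-1)^my^{(2m)}+\sum_{j=1}^{m-1}\bigl(p_j(x)y^{(j)}\bigr)^{(j)}+q(x)y=\la y,\quad x\in(0,1),
\end{equation}
of even order $n=2m\ge4$. The real functions $p_j\in C^\infty[0,1]$ are known and may all be zero. The real potential $q\in L_2(0,1)$ is unknown. Our purpose is to decide whether two spectra determine $q$, as they do for $n=2$. The answer turns out to be negative.

\subsection{Historical background}

Borg \cite{Borg} proved that the potential of a Sturm--Liouville equation is determined by two spectra. The subsequent second-order theory was built on transformation operators, whose use for $n>2$ requires analyticity assumptions on the coefficients \cite{Sakh,Khach}. Leibenson \cite{Leib} recovered all $n-1$ coefficients of an equation of order $n$ from $n-1$ sequences of eigenvalues and weight numbers, provided that neighboring spectra are disjoint. Yurko \cite{Yur02} removed this separation condition by using the whole Weyl matrix. Bondarenko \cite{Bond22} extended the reconstruction to distribution coefficients. For recent results on solvability and stability, see \cite{Bond26}.

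Under the separation condition, this theory uses one Weyl function, that is, two spectra, per unknown coefficient. So it is natural to expect two spectra to suffice when only $q$ is unknown. Two groups of results support this expectation.

The first group assumes analyticity. Yurko's method of standard models recovers $N$ piecewise analytic coefficients from $N$ suitably chosen Weyl functions (see \cite{Yur00}).

The second group is local. For $n=4$, it goes back to Elcrat and Papanicolaou \cite{EP} and Schueller \cite{Sch}. The work closest to ours is by Guan, Wu, Yang, and Bondarenko \cite{GWYB}. They raise the question of Borg's theorem for higher orders and prove, for $p_j=0$ and every even order, that two spectra determine a sufficiently small potential.

To our knowledge, it has remained open whether these restrictions can be removed. The known counterexamples for higher orders are of a different nature. Those of Yurko \cite[Section 2.3.7]{Yur02} and Bondarenko \cite{Bond24}, the latter concerning Barcilon's problem \cite{Bar}, have several unknown coefficients and rely on violating the separation condition.

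\subsection{Problem statement and methods}

Consider separated boundary conditions with real coefficients,
\begin{equation}\label{bc}
y^{(p)}(a)+\sum_{j<p}u_{p,j,a}\,y^{(j)}(a)=0,\quad p\in P_a,\quad a=0,1,
\end{equation}
where $P_0$ and $P_1$ are $m$-element subsets of $\{0,\dots,n-1\}$. We call the set $\mathcal B$ of conditions \eqref{bc} \textit{admissible} if the problem \eqref{eq}, \eqref{bc} is self-adjoint. Put
$$
s(\mathcal B):=\sum_{p\in P_0}p-\sum_{p\in P_1}p.
$$

\begin{df}
Admissible conditions $\mathcal B_1$, $\mathcal B_2$ form a \textit{Borg pair} if
\begin{equation}\label{nd}
s(\mathcal B_1)\not\equiv s(\mathcal B_2)\pmod n.
\end{equation}
\end{df}

For $n=2$, this would mean that the type of the condition, Dirichlet or Robin, changes at exactly one endpoint. In general, \eqref{nd} says that the two spectra carry independent information at high energies. It holds whenever $\mathcal B_2$ is obtained from $\mathcal B_1$ by replacing one condition with a condition of another order. It also holds for the Dirichlet and Dirichlet--Neumann type conditions
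\begin{equation}\label{hs}
\mathcal B_1\colon\ y^{(2j)}(0)=y^{(2j)}(1)=0,\qquad
\mathcal B_2\colon\ y^{(2j)}(0)=y^{(2j+1)}(1)=0,\qquad j=\overline{0,m-1},
\end{equation}
which are admissible if $p_j=0$.

Denote by $\la_{1,\nu}(q)\le\la_{2,\nu}(q)\le\dots$ the eigenvalues of \eqref{eq} under the conditions $\mathcal B_\nu$, counted with multiplicities.

\begin{prob}\label{prob}
For a Borg pair, given the two spectra $\{\la_{l,\nu}(q)\}_{l\ge1}$, $\nu=1,2$, find $q$.
\end{prob}

We obtain the following results for every even $n\ge4$.

\medskip

(i) For every Borg pair and every continuous map $F\colon L_2(0,1)\to\R^d$, there are potentials $q\ne\tilde q$ with the same two spectra and with $F(q)=F(\tilde q)$ (Theorem~\ref{thm:main}). For example, $F$ may consist of finitely many moments of $q$ and eigenvalues of other self-adjoint problems.

\smallskip

(ii) The Weyl function does not determine the potential, and one spectrum does not determine a symmetric potential (Corollaries~\ref{cor:W} and~\ref{cor:sym}).

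\smallskip

(iii) For $p_j=0$ and the conditions \eqref{hs}, uniqueness fails on a non-empty open set, so it does not even hold generically (Theorem~\ref{thm:open}).

\medskip

The mechanism is as follows. For $n\ge4$, the Green's function changes sign, and this allows us to construct potentials with any number $r$ of double eigenvalues. Near a double eigenvalue, the operator reduces to a $(2\times2)$ symmetric matrix. The spectrum does not change if the traceless part of this matrix changes sign. On the other hand, the large eigenvalues of both problems can be kept fixed, at the cost of a finite defect that does not depend on $r$. When $r$ exceeds this defect by more than $d$, the Borsuk--Ulam theorem gives the required potentials.

Several ingredients are classical. Linearization by squared eigenfunctions is due to Borg \cite{Borg} (see also \cite{PT}). The local structure of a double eigenvalue was described in \cite{vNW}, and the transversality condition that we verify is that of Arnold \cite{Arn,CdV}. The Borsuk--Ulam theorem is a standard obstruction to recovery from finitely many continuous measurements \cite{DHM}.

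Section~\ref{sec:pre} collects asymptotic and perturbation formulas. The linearized problem is studied in Section~\ref{sec:lin}. The results (i) and (ii) are proved in Section~\ref{sec:main}, and (iii), in Section~\ref{sec:open}. Section~\ref{sec:concl} sums up.

\section{Preliminaries}\label{sec:pre}

We use the following \textbf{notations}.
\begin{enumerate}
\item $\|\cdot\|$ is the norm of $L_2(0,1)$ or an operator norm. Potentials are real unless stated otherwise.
\item For fixed admissible conditions, $H(q)$ is the operator of the problem \eqref{eq}, \eqref{bc}, and $\la_l(q)$ are its eigenvalues. The index $\nu$ refers to $\mathcal B_\nu$.
\item $y_l$ are real orthonormal eigenfunctions of $H(0)$.
\item $D$ is the Fr\'echet derivative with respect to the potential.
\item $C$ and $c$ in estimates are positive constants.
\end{enumerate}

\subsection{Asymptotics}

We recall two facts from \cite[\S4]{Nai}. First, for $\la=\pm\rho^n$, $\rho\to+\infty$, equation \eqref{eq} has a fundamental system of Birkhoff solutions. They correspond to the roots of $(-1)^m\omega^n=\pm1$ and satisfy
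$$
y^{(k)}(x)=(\rho\omega)^ke^{\rho\omega x}\bigl(1+O(\rho^{-1})\bigr),\quad k=\overline{0,n-1},
$$
uniformly on $[0,1]$. Second, the conditions \eqref{bc} are regular, so the number of eigenvalues below $\rho^n$ is $\rho/\pi+O(1)$.

\begin{lem}\label{lem:as}
There are real $\theta_0$, $\theta_1$ with $e^{2i\theta_a}=(-1)^m\exp\bigl(\frac{i\pi}m\sum_{p\in P_a}p\bigr)$ such that
$$
\la_l(0)=\bigl(\pi l-\theta_0-\theta_1+O(l^{-1})\bigr)^n,
$$
and, uniformly on $[0,1]$,
\begin{equation}\label{sq}
y_l^2(x)=1+\cos\bigl(2\pi lx+\vartheta(x)\bigr)+h_0(lx)+h_1(l(1-x))+O(l^{-1}).
\end{equation}
Here $\vartheta(x):=2\theta_0(1-x)-2\theta_1x$, and $h_a(t)$ are real-valued finite linear combinations of exponentials $e^{-\alpha t}$ with $\re\alpha>0$.
\end{lem}

\begin{proof}
Put $\zeta_j:=ie^{i\pi j/m}$ and $w_p:=e^{i\pi p/m}$. Then $\zeta_0=i$, $\zeta_m=-i$, $\re\zeta_j<0$ for $0<j<m$, and $\zeta_j^p=i^pw_p^j$. Expand an eigenfunction with $\la=\rho^n$ in the Birkhoff solutions:
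$$
y(x)=\sum_{j=0}^mc_je^{\rho\zeta_jx}+\sum_{j=1}^{m-1}c_j^*e^{\rho\zeta_j(1-x)}+O(\rho^{-1}),
$$
where the largest coefficient has modulus one. Put $c_0^*:=c_me^{-i\rho}$ and $c_m^*:=c_0e^{i\rho}$. The boundary conditions give
$$
\sum_{j=0}^mc_jw_p^j=O(\rho^{-1}),\ p\in P_0,\qquad
\sum_{j=0}^mc_j^*w_p^j=O(\rho^{-1}),\ p\in P_1.
$$

The matrix $[w_p^j]$, $p\in P_a$, $j=\overline{0,m}$, has rank $m$. Its kernel is spanned by the coefficient vector of the polynomial $\prod_{p\in P_a}(w-w_p)$. A multiple $c^a$ of this vector has the extreme entries $c_0^a=e^{i\theta_a}/2$ and $c_m^a=e^{-i\theta_a}/2$. Hence
$$
(c_j)=tc^0+O(\rho^{-1}),\qquad (c_j^*)=t^*c^1+O(\rho^{-1}).
$$
By the definitions of $c_0^*$ and $c_m^*$, we have $t^*=te^{\pm i(\rho+\theta_0+\theta_1)}+O(\rho^{-1})$ for both signs. In particular, $|t|\ge c$. Therefore $\rho+\theta_0+\theta_1=\pi l+O(\rho^{-1})$ with an integer $l$, and
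\begin{equation}\label{ef}
y(x)/t=\cos(\rho x+\theta_0)+b_0(\rho x)+(-1)^lb_1(\rho(1-x))+O(\rho^{-1}),
\end{equation}
where $b_a(s):=\sum_{j=1}^{m-1}c_j^ae^{\zeta_js}$.

Two orthogonal functions cannot have the form \eqref{ef} with the same large $l$. By the estimate for the counting function, all large $l$ occur. Changing $\theta_1$ by a multiple of $\pi$, we make $l$ equal to the number of the eigenvalue.

The squared $L_2$-norm of \eqref{ef} is $\frac12+O(l^{-1})$. Moreover,
$$
\cos(\rho x+\theta_0)=(-1)^l\cos(\rho(1-x)+\theta_1)+O(l^{-1}).
$$
Take the squared modulus of \eqref{ef}. In the decaying terms, replacing $\rho$ by $\pi l$ produces the error $O(l^{-1})$. This gives \eqref{sq}.
\end{proof}

Introduce the Green's function on the line,
$$
g(t):=\frac1{2\pi}\int_\R\frac{e^{it\xi}}{\xi^n+1}\,d\xi.
$$
It is real and even, and $g(0)>0$. For $t>0$, it is a finite sum of decaying exponentials. Since $n\ge4$, the second derivative of $(\xi^n+1)^{-1}$ vanishes at zero, and so $\int t^2g(t)\,dt=0$. Consequently, \textit{$g$ changes sign at an isolated zero $t_*>0$}. This is the essential difference from the case $n=2$.

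\begin{lem}\label{lem:G}
For large $\kappa$, the kernel $G_\kappa$ of $(H(0)+\kappa^n)^{-1}$ exists and satisfies
$$
\kappa^{n-1}G_\kappa(x,\xi)=g(\kappa(x-\xi))+o(1),\quad\kappa\to+\infty,
$$
uniformly for $x\in[0,1]$ and for $\xi$ in compact subsets of $(0,1)$.
\end{lem}

\begin{proof}
Put $\eta_j:=ie^{i\pi(j-1/2)/m}$, $j=\overline{1,m}$, so that $\re\eta_j<0$. The Birkhoff solutions for $\la=-\kappa^n$ split into two groups, which behave as $e^{\kappa\eta_jx}$ and as $e^{\kappa\eta_j(1-x)}$. Apply variation of constants, using the first group for $x>\xi$ and the second one for $x<\xi$. This gives a fundamental solution $\kappa^{1-n}[g(\kappa(x-\xi))+O(\kappa^{-1})]$ with exponentially small boundary values.

After its rows are divided by $\kappa^p$, the matrix of the boundary forms on the Birkhoff solutions tends to a block-diagonal matrix. Up to non-zero row factors, its blocks are the invertible Vandermonde matrices $[w_p^j]$, $p\in P_a$, $j=\overline{1,m}$. So the boundary conditions are met by adding an exponentially small solution of the homogeneous equation.
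\end{proof}

\subsection{Dependence on the potential}

\begin{lem}\label{lem:pert}
For large $l$ and $\|q\|\le cl^2$, the eigenvalue $\la_l(q)$ is simple and analytic in $q$, and
$$
\Bigl|D\la_l(q)f-\int_0^1fy_l^2\,dx\Bigr|\le Cl^{-2}\|q\|\,\|f\|,\qquad \|D^2\la_l(q)\|\le Cl^{-2}.
$$
\end{lem}

\begin{proof}
The functions $y_j$ are uniformly bounded. So, on the circle $|\la-\la_l(0)|=l^2$, the kernel of $(H(0)-\la)^{-1}$ is bounded by
$$
C\sum_j|\la_j(0)-\la|^{-1}\le C(l^{-2}+l^{1-n}\log l)\le Cl^{-2}.
$$
By the Neumann series, this circle lies in the resolvent set of $H(q)$ for all complex $q$ with $\|q\|\le2cl^2$, if $c$ is small. Hence it encloses exactly one eigenvalue, which is analytic in $q$. For real $q$, this eigenvalue is $\la_l(q)$, by continuity along the segment from $0$ to $q$.

Since the eigenvalue differs from $\la_l(0)$ by at most $l^2$, Cauchy's inequality gives the bound for $D^2\la_l$. The first estimate follows, because $D\la_l(0)f=\int fy_l^2\,dx$.
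\end{proof}

We also need potentials from the dual space $\mathcal Q$ of $W_2^1(0,1)$. It contains $L_2(0,1)$ and the Dirac functions, and $C_0^\infty(0,1)$ is dense in it. By interpolation, the form domain of $H(0)$ is embedded in $W_2^m(0,1)$. So the form $\langle q,|y|^2\rangle$ has relative bound zero, and $H(q)$, $q\in\mathcal Q$, is an analytic family of type (B) \cite[Chapter VII]{Kato}.

Let $H(q_0)$ have an eigenvalue of multiplicity exactly two, with real orthonormal eigenfunctions $\vv$, $\psi$. For $q$ near $q_0$, project $\vv$ and $\psi$ to the corresponding two-dimensional spectral subspace of $H(q)$ and orthonormalize them. In this basis, $H(q)$ has a matrix that is analytic in $q$:
\begin{equation}\label{mat}
\begin{bmatrix}a+b&c\\c&a-b\end{bmatrix},\qquad\text{with the eigenvalues}\quad a\pm\sqrt{b^2+c^2}.
\end{equation}
At $q_0$, we have $b=c=0$ and
\begin{equation}\label{grad}
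D(a+b)f=\langle f,\vv^2\rangle,\qquad D(a-b)f=\langle f,\psi^2\rangle,\qquad Dc\,f=\langle f,\vv\psi\rangle.
\end{equation}
The same formulas hold at any nearby point where $b=c=0$, with the basis chosen at that point.

\section{Linearized problem}\label{sec:lin}

Fix a Borg pair. For $0<\beta<1/2$, let $X:=W_2^\beta(0,1)$. Let $Y$ be the space of sequences $u=(u_l)_{l\ge1}$, $u_l\in\R^2$, with $\sum l^{2\beta}|u_l|^2<\infty$. Define
$$
(Tf)_l:=\int_0^1f(x)\begin{bmatrix}y_{l,1}^2(x)-1\\y_{l,2}^2(x)-1\end{bmatrix}dx.
$$
The boundary layers $h_a$ in \eqref{sq} are not compact perturbations. We handle them by the choice of $\beta$.

\begin{lem}\label{lem:T}
There is $\beta\in(0,1/2)$ such that $T\colon X\to Y$ is bounded and its range is closed and has finite codimension.
\end{lem}

\begin{proof}
\textsc{Step 1. Boundedness.} Let $e(x)$ be the column with the entries $e^{i\vartheta_1(x)}$ and $e^{i\vartheta_2(x)}$. By \eqref{sq}, the kernel of $T$ equals
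\begin{equation}\label{ker}
\re\bigl(e(x)e^{2\pi ilx}\bigr)+h_0(lx)+h_1(l(1-x))+O(l^{-1}),
\end{equation}
where $h_a$ are now $\R^2$-valued.

Multiplication by a smooth function is bounded in $X$. Since $\beta<1/2$, the norm of $X$ is equivalent to $(\sum_j(1+|j|)^{2\beta}|\hat f_j|^2)^{1/2}$, where $\hat f_j$ are the Fourier coefficients in the basis $\{e^{2\pi ijx}\}$ (see \cite[Chapter 1, \S11]{LM}). So the first term of \eqref{ker} gives a bounded operator. The next two terms have the matrix entries $O((l+|j|)^{-1})$ in this basis, so they are bounded by the weighted Hilbert inequality. The remainder gives a compact operator, since $\sum l^{2\beta-2}<\infty$.

\smallskip

\textsc{Step 2. Approximate right inverse.} Consider the $(2\times2)$ matrix $E(x)$ with the columns $e(x)$ and $\overline{e(1-x)}$. Since $\vartheta(x)+\vartheta(1-x)=2\theta_0-2\theta_1$, the condition \eqref{nd} gives
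$$
|\det E(x)|=\bigl|e^{i\pi s(\mathcal B_1)/m}-e^{i\pi s(\mathcal B_2)/m}\bigr|>0.
$$
Let $v(x)$ be the first row of $4E^{-1}(x)$. The matrix $\overline{E(1-x)}$ is $E(x)$ with the columns interchanged, so the second row is $\overline{v(1-x)}$. Thus, $W(x):=e(x)v(x)$ satisfies
$$
W(x)+\overline{W(1-x)}=4I.
$$
Define the bounded operator
$$
R\colon Y\to X,\qquad (Ru)(x):=\sum_{j\ge1}\re\bigl(v(x)e^{-2\pi ijx}\bigr)u_j.
$$

Let us compute the $(l,j)$ block of $TR$, omitting the compact remainder in \eqref{ker}. The first term of \eqref{ker} contributes
$$
\frac12\re\int_0^1W(x)e^{2\pi i(l-j)x}dx+\frac12\re\int_0^1e(x)\overline{v(x)}e^{2\pi i(l+j)x}dx.
$$
The first summand equals
$$
\frac14\int_0^1\bigl[W(x)+\overline{W(1-x)}\bigr]e^{2\pi i(l-j)x}dx=\delta_{l,j}I.
$$
Integration by parts shows that the second one is $A(l+j)^{-1}+O((l+j)^{-2})$ with a constant matrix $A$.

The boundary layers contribute finitely many integrals of the form
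$$
\int_0^1w(x)e^{-\alpha lx\mp2\pi ijx}dx=\frac{w(0)}{\alpha l\pm2\pi ij}+O\bigl((l+j)^{-2}+e^{-cl}j^{-1}\bigr)
$$
with smooth $w$. For $h_1$, we first change $x$ to $1-x$. Note that $|\alpha l\pm2\pi ij|\ge c(l+j)$.

All the remainders define Hilbert--Schmidt operators in $Y$. Consequently,
$$
TR=\mathbf I+K+\text{compact},\qquad K=[k(l,j)]_{l,j\ge1}.
$$
Here the matrix function $k(t,s)$ does not depend on $\beta$, is homogeneous of degree $-1$, and satisfies $|k|\le C(t+s)^{-1}$ and $|\nabla k|\le C(t+s)^{-2}$ for $t,s>0$.

\smallskip

\textsc{Step 3. Choice of $\beta$.} Identify $Y$ with the subspace of functions that are constant on each interval $[l,l+1)$ in $L_2((1,\infty),t^{2\beta}dt)$. The integral operator with the kernel $k(\lfloor t\rfloor,\lfloor s\rfloor)$ equals $K$ on this subspace. It vanishes on the complementary subspace of functions with zero mean over each such interval. It differs from the operator $\mathcal K$ with the kernel $k(t,s)$ by a Hilbert--Schmidt operator. So it is enough to make $\mathbf I+\mathcal K$ Fredholm.

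The substitution $t=e^\tau$, together with multiplication by $t^{\beta+1/2}$, turns $\mathcal K$ into the Wiener--Hopf operator in $L_2(0,\infty)$ with the integrable kernel $e^{(\beta+1/2)\tau}k(e^\tau,1)$. By the Gohberg--Krein theorem \cite{GK}, the identity plus such an operator is Fredholm if the determinant of its symbol has no real zeros. In our case, this means that
$$
\det\bigl(I+\hat k(z)\bigr)\ne0\quad\text{for }\re z=\beta+\tfrac12,\qquad
\hat k(z):=\int_0^\infty k(t,1)t^{z-1}dt.
$$
This determinant is analytic for $0<\re z<1$ and tends to $1$ along vertical lines. So it has at most countably many zeros, and we choose $\beta$ to avoid them. Then $TR$ is Fredholm, which proves the lemma.
\end{proof}

\section{Non-uniqueness}\label{sec:main}

\subsection{Potentials with double eigenvalues}

Suppose that $H(q_0)$ has $r$ distinct eigenvalues of multiplicity two. Near $q_0$, form the matrix \eqref{mat} for each of them and put
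$$
\Gamma_j:=(b_j,c_j),\qquad\Gamma:=(\Gamma_1,\dots,\Gamma_r)\in\R^{2r}.
$$

\begin{lem}\label{lem:double}
For any admissible conditions and any $r$, there is $q_0\in C_0^\infty(0,1)$ such that $H(q_0)$ has $r$ distinct eigenvalues of multiplicity two and $D\Gamma(q_0)$ is surjective.
\end{lem}

\begin{proof}
\textsc{Step 1. Point interactions.} Let $\kappa$ be large. Consider $q=-\sum_{i=1}^{2r}\gamma_i\delta(x-x_i)$, where, for $k=\overline{1,r}$,
$$
x_{2k-1}=\frac k{r+1},\qquad x_{2k}=x_{2k-1}+\frac{t_k}{k\kappa},\qquad
\gamma_i=\frac{(k\kappa)^{n-1}}{u_i},\quad i=2k-1,2k.
$$
The $3r$ parameters range over the box $|u_i-g(0)|\le\eps$, $|t_k-t_*|\le\eps$. The solutions of $H(q)y=-(j\kappa)^ny$ are the functions $\sum_iz_iG_{j\kappa}(\cdot,x_i)$, where $z$ belongs to the kernel of the symmetric matrix
$$
\mathcal A_j:=(j\kappa)^{n-1}\bigl[\diag(\gamma_i^{-1})-(G_{j\kappa}(x_i,x_{i'}))_{i,i'}\bigr].
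$$
By Lemma~\ref{lem:G}, as $\kappa\to\infty$, the matrix $\mathcal A_j$ tends, uniformly in the box, to the block-diagonal matrix with the blocks
$$
\Bigl(\frac jk\Bigr)^{n-1}\begin{bmatrix}u_{2k-1}&0\\0&u_{2k}\end{bmatrix}
-\begin{bmatrix}g(0)&g(jt_k/k)\\g(jt_k/k)&g(0)\end{bmatrix},\quad k=\overline{1,r}.
$$

At the center of the box, the eigenvalues of the $k$-th block are $j^{n-1}(\chi_\pm(k)-\chi_\pm(j))$, where
$$
\chi_\pm(s):=s^{1-n}\bigl(g(0)\pm g(st_*/k)\bigr)=\frac1{2\pi}\int_\R\frac{1\pm\cos(\xi t_*/k)}{\xi^n+s^n}\,d\xi.
$$
The functions $\chi_\pm$ are strictly decreasing. So the blocks with $k\ne j$ are invertible throughout the box if $\eps$ is small. Eliminating them, we get a symmetric $(2\times2)$ Schur complement of $\mathcal A_j$. Its three entries tend uniformly to
$$
u_{2j-1}-g(0),\qquad u_{2j}-g(0),\qquad-g(t_j).
$$
Each of these functions has opposite signs on the corresponding opposite faces of the box. By the Poincar\'e--Miranda theorem, for large $\kappa$, all the $3r$ entries vanish at some point of the box. Then each of the numbers $-(j\kappa)^n$, $j=\overline{1,r}$, is an eigenvalue of multiplicity exactly two.

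\smallskip

\textsc{Step 2. Transversality.} Carry out Step 1 along a sequence $\eps\to0$, $\kappa\to\infty$. The kernel of $\mathcal A_j$ has a basis that tends to the $(2j-1)$-th and the $2j$-th coordinate vectors. So the $j$-th eigenspace has a basis
$$
\vv_j(x)=g(j\kappa(x-x_{2j-1}))+o(1),\qquad\psi_j(x)=g(j\kappa(x-x_{2j}))+o(1),
$$
uniformly on $[0,1]$.

Choose $\tau_0$ with $g(\tau_0)g(\tau_0-t_*)\ne0$. Evaluate the $3r$ functions $\vv_j^2$, $\psi_j^2$, $\vv_j\psi_j$ at the $3r$ points $x_{2k-1}+\tau/(k\kappa)$, where $\tau\in\{0,t_*,\tau_0\}$. The resulting matrix tends to a block-diagonal one, whose blocks have the rows
$$
(g^2(0),0,0),\qquad(0,g^2(0),0),\qquad(*,*,g(\tau_0)g(\tau_0-t_*)).
$$
Hence these $3r$ functions are linearly independent for large $\kappa$. This property does not depend on the bases of the eigenspaces. By \eqref{grad}, the derivative $D\Gamma(q)\colon\mathcal Q\to\R^{2r}$ is surjective.

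\smallskip

\textsc{Step 3. Smoothing.} Fix such a potential $q$. Choose a $2r$-dimensional subspace $S\subset C_0^\infty(0,1)$ on which $D\Gamma(q)$ is invertible. Let $q^\sharp\in C_0^\infty(0,1)$ be close to $q$ in $\mathcal Q$. By the implicit function theorem, $\Gamma(q^\sharp+f)=0$ for some small $f\in S$. The potential $q_0:=q^\sharp+f$ has the required properties.
\end{proof}

\subsection{Main theorem}

\begin{thm}\label{thm:main}
Let $n=2m\ge4$, let $(\mathcal B_1,\mathcal B_2)$ be a Borg pair, and let $d\ge0$. There is $q_0\in C_0^\infty(0,1)$ with the following property. For every neighborhood $\mathcal O$ of $q_0$ in $L_2(0,1)$ and every continuous map $F\colon\mathcal O\to\R^d$, there are real potentials $q\ne\tilde q$ in $\mathcal O$ such that
$$
\la_{l,\nu}(q)=\la_{l,\nu}(\tilde q),\quad l\ge1,\ \nu=1,2,\qquad F(q)=F(\tilde q).
$$
\end{thm}

\begin{proof}
\textsc{Step 1. The defect.} Take $\beta$ from Lemma~\ref{lem:T}. Let $X_0\subset X$ consist of the functions with zero mean, and let $Y_N\subset Y$ consist of the sequences supported in $l>N$. Denote by $T_N\colon X_0\to Y_N$ the corresponding truncation of $T$. Its range is closed.

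The sequences that annihilate $T(X_0)$ form a finite-dimensional space. Its subspaces of sequences supported in $l>N$ decrease with $N$ and have zero intersection. So they vanish starting from some $N_0$. Thus, $T_{N_0}$ is surjective and has a bounded right inverse $Q$.

For $N\ge N_0$, the restriction of $Q$ to $Y_N$ is a right inverse of $T_N$. Applying $Q$ to the sequences supported in $N_0<l\le N$, we obtain
\begin{equation}\label{dim}
\dim\ker T_N\ge2(N-N_0).
\end{equation}
The number $N_0$ depends only on the problems with $q=0$. Put
$$
r:=2N_0+d+1,
$$
and take $q_0$ and $\Gamma$ from Lemma~\ref{lem:double} for the conditions $\mathcal B_1$.

\smallskip

\textsc{Step 2. Fixing the large eigenvalues.} By \eqref{grad} and orthonormality, the $2r$ linearly independent functions representing $D\Gamma(q_0)$ have zero means. So $D\Gamma(q_0)$ maps $X_0$ onto $\R^{2r}$.

The increasing union of the spaces $\ker T_N$ is dense in $X_0$, since $f-QT_Nf\in\ker T_N$ and $QT_Nf\to0$. Hence there is a $2r$-dimensional space $S$ on which $D\Gamma(q_0)$ is invertible and which lies in $\ker T_N$ for all large $N$.

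For small $f\in X_0$, define
$$
\Lambda_N(f):=\bigl(\la_{l,\nu}(q_0+f)-\la_{l,\nu}(q_0)\bigr)_{l>N,\ \nu=1,2}.
$$
By Lemma~\ref{lem:pert}, for large $N$, this is a $C^1$ map into $Y_N$, and
$$
D\Lambda_N(0)=T_N+\mathcal E_N,\qquad\|\mathcal E_N\|\le C\Bigl(\sum_{l>N}l^{2\beta-4}\Bigr)^{1/2}\to0.
$$
So $D\Lambda_N(0)$ is surjective for large $N$. The map
$$
h\mapsto h-Q(\mathbf I+\mathcal E_NQ)^{-1}\mathcal E_Nh
$$
sends $\ker T_N$ into $\ker D\Lambda_N(0)$ and differs from the identity by $o(1)$ in norm. In view of \eqref{dim}, the kernel of $D\Lambda_N(0)$ has dimension at least $L:=2(N-N_0)$. For large $N$, the operator $D\Gamma(q_0)$ maps this kernel onto $\R^{2r}$, because it is invertible on the image of $S$.

Fix such an $N$, so large that $L\ge2r$ and the $r$ double eigenvalues are among the first $N$ eigenvalues. Near zero, the set $\Lambda_N^{-1}(0)$ is a $C^1$ manifold of dimension at least $L$, and $f\mapsto\Gamma(q_0+f)$ is a submersion on it. Consequently, there is a continuous injective map $z\mapsto q(z)\in\mathcal O$, defined for small $z=(\gamma,w)\in\R^{2r}\times\R^{L-2r}$, such that $q(0)=q_0$ and
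\begin{equation}\label{chart}
\Gamma(q(z))=\gamma,\qquad\la_{l,\nu}(q(z))=\la_{l,\nu}(q_0),\quad l>N,\ \nu=1,2.
\end{equation}

\smallskip

\textsc{Step 3. Antipodal points.} Let $i_j$ and $i_j+1$ be the numbers of the $j$-th double eigenvalue. By \eqref{mat},
$$
\la_{i_j+1,1}-\la_{i_j,1}=2|\Gamma_j|.
$$
By \eqref{chart}, this difference takes the same value at $q(z)$ and $q(-z)$.

Let $\mathcal D(z)$ consist of $F(q(z))$ and of all the eigenvalues $\la_{l,\nu}(q(z))$, $l\le N$, $\nu=1,2$, except for the $r$ eigenvalues $\la_{i_j+1,1}$. This continuous map has
$$
d+2N-r=L-1
$$
components. By the Borsuk--Ulam theorem, every small sphere about zero in $\R^L$ contains a point $z$ with $\mathcal D(z)=\mathcal D(-z)$. Then the $r$ omitted eigenvalues also agree at $z$ and $-z$, and those with $l>N$ agree by \eqref{chart}. The distinct potentials $q(z)$ and $q(-z)$ are the required ones.
\end{proof}

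\subsection{Weyl function and symmetric potentials}

Let admissible $\mathcal B_1$ and $\mathcal B_2$ have $n-1$ common conditions. Suppose that the remaining ones are $U(y)=0$ and $V(y)=0$, respectively, where $U$ and $V$ are forms at $x=0$ of different orders $p$ and $p'$. Let $\Phi(x,\la)$ be the solution of \eqref{eq} satisfying the common conditions and $U(\Phi)=1$. The function $M(\la):=V(\Phi)$ is called the \textit{Weyl function}. Up to the normalization of the equation, it is the entry $M_{m+1,m}$ of the Weyl matrix in \cite{Yur02,Bond22}.

\begin{cor}\label{cor:W}
For every continuous $F\colon L_2(0,1)\to\R^d$, there are potentials $q\ne\tilde q$ with the same Weyl function and with $F(q)=F(\tilde q)$. These potentials have the same spectrum for every problem in which $U(y)=0$ is replaced by $\alpha U(y)+\alpha'V(y)=0$, $(\alpha,\alpha')\ne0$.
\end{cor}

\begin{proof}
Since $0<|p-p'|<n$, we have a Borg pair. Take $q$ and $\tilde q$ from Theorem~\ref{thm:main}. By Cramer's rule, $M=\Delta_V/\Delta_U$, where $\Delta_U$ and $\Delta_V$ are the characteristic determinants. They are entire functions of order less than one, so their zeros determine them up to constant factors.

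The Birkhoff solutions from the proof of Lemma~\ref{lem:G} give
$$
M(-\kappa^n)=M_0\kappa^{p'-p}(1+o(1)),
$$
where $M_0\ne0$ is a ratio of Vandermonde determinants and does not depend on the potential. Hence the two Weyl functions coincide. Therefore, the determinants $\alpha\Delta_U+\alpha'\Delta_V$ for $q$ and $\tilde q$ are proportional.
\end{proof}

\begin{remark}
Any two admissible sets that differ in exactly one condition at $x=0$ belong to a family of this kind. Indeed, they are Lagrangian subspaces whose intersection has codimension one in each of them. Every real linear combination of the two differing forms then gives admissible conditions, and Gaussian elimination produces two combinations of different orders. Thus, Corollary~\ref{cor:W} also covers pairs of Robin type, for which \eqref{nd} fails.
\end{remark}

\begin{cor}\label{cor:sym}
Consider the equation $(-1)^my^{(2m)}+qy=\la y$ on $(0,2)$, $m\ge2$, with admissible conditions that are invariant under $x\mapsto2-x$. There are distinct potentials with the same spectrum that both satisfy $q(x)=q(2-x)$.
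\end{cor}

\begin{proof}
The odd and the even eigenfunctions correspond to two problems on $(0,1)$ whose conditions at $x=1$ are those of \eqref{hs}. The values of $s$ for these problems differ by $m$, so Theorem~\ref{thm:main} applies.
\end{proof}

\section{Case of the binomial operator}\label{sec:open}

In this section, $p_j=0$ and the conditions are \eqref{hs}. For $q=0$, the eigenfunctions are $\sin(k\pi x/2)$, with even $k$ for $\mathcal B_1$ and odd $k$ for $\mathcal B_2$. Put
$$
f_k:=\int_0^1f(x)\cos k\pi x\,dx,\qquad q_\tau(x):=2\tau\Bigl(\frac{3\pi}2\Bigr)^n\cos3\pi x.
$$

\begin{thm}\label{thm:open}
For every even $n\ge4$, there are $\tau\in(0,5/4)$ and an open set $\mathcal U\subset L_2(0,1)$ whose closure contains $q_\tau$ such that every $q\in\mathcal U$ has the same two spectra as some $\tilde q\ne q$.
\end{thm}

For the proof, introduce the index sets
$$
Z_1:=1+6\mathbb Z,\quad Z_2:=4+6\mathbb Z,\quad Z_3:=\{3,9,15,\dots\},\quad Z_4:=\{6,12,18,\dots\}.
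$$
The absolute values of their elements run through the positive integers exactly once. For each $i$, the span of $\sin(l\pi x/2)$, $l\in Z_i$, is invariant under multiplication by $q_\tau$. The function $y=\sum_{l\in Z_i}c_l\sin(l\pi x/2)$ is an eigenfunction with $\la=(3\pi/2)^nE$ if and only if
\begin{equation}\label{jac}
(d_l-E)c_l+\tau(c_{l-6}+c_{l+6})=0,\quad l\in Z_i.
\end{equation}
Here $d_l:=(l/3)^n$ for $l\ne3$, $d_3:=1-\tau$, and $c_l:=0$ for $l\notin Z_i$.

\begin{lem}\label{lem:loc}
Let $0\le\tau\le5/4$. For each $k\in Z_i$, the problem \eqref{jac} has an eigenvector with $c_k=1$ and
$$
\sum_{l\ne k}|c_l|\le0.41\quad(i=1,2),\qquad\sum_{l\ne k}|c_l|\le0.2\quad(i=3,4).
$$
The corresponding eigenvalues $E_k$ satisfy $|E_k-d_k|<0.52$ and exhaust the spectrum.
\end{lem}

\begin{proof}
Put $S_k:=\sum_{l\in Z_i\setminus\{k\}}(|d_l-d_k|-\frac12)^{-1}$. Except in the case $n=4$, $k\in\{-2,4\}$, we have
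\begin{equation}\label{Sk}
S_k\le0.22\quad(i=1,2),\qquad S_k\le0.13\quad(i=3,4).
\end{equation}
Indeed, the distances $|d_l-d_k|$ increase with $n$. For $n=4$, they are at least $\frac2{81}\max(|l|,|k|)^3$, which gives $S_k<31/k^2$ for $|k|\ge16$. The remaining sums are computed directly. For $n=4$, they are less than $0.2$ if $|k|=1,5$, and less than $0.1$ if $|k|=3$ or $6\le|k|\le15$. For $n=6$, the sums $S_{-2}$ and $S_4$ are less than $0.21$.

Let $\sigma=0.4$ for $i=1,2$ and $\sigma=0.2$ for $i=3,4$. Set $c_k=1$ and $E=d_k+\tau(c_{k-6}+c_{k+6})$. On the ball $\sum_{l\ne k}|c_l|\le\sigma$, we have $|E-d_k|\le\frac12$. Consider the map
$$
c_l\mapsto-\frac{\tau(c_{l-6}+c_{l+6})}{d_l-E},\quad l\ne k.
$$
It is continuous and compact in the $l_1$-norm. By \eqref{Sk}, its values have norm at most $\tau(1+\sigma)S_k\le\sigma$. Schauder's theorem gives the required eigenvector.

Now let $n=4$ and $i=2$. By the min-max principle, the two lowest eigenvalues satisfy $E\le d_4+\tau<4.5$. So $d_l-E>46$ for $|l|\ge8$. Summing \eqref{jac} over $l\le-8$ and over $l\ge10$, we obtain
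$$
\sum_{l\le-8}|c_l|\le0.029|c_{-2}|,\qquad\sum_{l\ge10}|c_l|\le0.029|c_4|.
$$
Eliminating these two tails lowers each of $d_{-2}$ and $d_4$ by a number in $[0,\tau^2/43.5]$. Thus, $(c_{-2},c_4)$ is an eigenvector of a symmetric matrix whose off-diagonal entry is $\tau$ and whose diagonal entries differ by more than $2.92$. The ratio of its smaller component to the larger one is at most
$$
\frac\tau{1.46+\sqrt{1.46^2+\tau^2}}<0.37
$$
in modulus, and $0.37+0.029\cdot1.37<0.41$. Being orthogonal, the two eigenvectors are concentrated at different indices. This settles the exceptional case.

The estimate for $E_k$ follows from \eqref{jac} with $l=k$. Finally, the potential moves the eigenvalues by at most $2\tau$. So, for large $|k|$, the number of eigenvalues below $d_k+3$ equals the number of $l\in Z_i$ with $|l|\le|k|$. We have constructed all of them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:open}]
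\textsc{Step 1. Crossing.} The numbers $E_1$ and $E_3$ are the lowest eigenvalues for $Z_1$ and $Z_3$. They are continuous in $\tau$, and $E_1<E_3$ at $\tau=0$. At $\tau=5/4$, we have $E_3\le d_3=-1/4$.

Suppose that $E_1\le-1/4$ at $\tau=5/4$. We have $d_{-5}>7.7$, $d_7>29.6$, and $d_{-11},d_{13}>180$. For the eigenvector with $c_1=1$, equation \eqref{jac} gives $|c_{-11}|,|c_{13}|<0.003$, and then
$$
E_1\ge d_1-\tau(|c_{-5}|+|c_7|)>-1.003\,\tau^2\Bigl(\frac1{7.95}+\frac1{29.85}\Bigr)>-\frac14.
$$
This is a contradiction. Hence $E_1=E_3$ for some $\tau\in(0,5/4)$, which we fix. By Lemma~\ref{lem:loc}, this is a double eigenvalue for $\mathcal B_2$, and all the other eigenvalues of both problems are simple.

\smallskip

\textsc{Step 2. Coordinates.} Label the eigenvalues and the normalized eigenfunctions $Y_k$ of $q_\tau$ by the absolute value of the index. For $q$ near $q_\tau$ and $k\ne1,3$, let $\mu_k(q)$ be the continuation of the $k$-th eigenvalue. Form the matrix \eqref{mat} from $Y_1$ and $Y_3$, and put $\mu_1:=a+b$, $\mu_3:=a-b$. Define
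$$
\Psi(q):=\Bigl(\int_0^1q\,dx,\ \Bigl(\mu_k(q)-(k\pi/2)^n-\int_0^1q\,dx\Bigr)_{k\ge1}\Bigr).
$$
By Lemma~\ref{lem:pert}, $\Psi$ is a $C^1$ map into $\R\times l_2$. Its derivative is a compact perturbation of the isomorphism $f\mapsto(f_0,(-f_k)_{k\ge1})$.

Let $D\Psi(q_\tau)f=0$. Then $f_0=0$ and $\int fY_k^2\,dx=0$ for all $k$. For the eigenvectors of Lemma~\ref{lem:loc}, this reads
\begin{equation}\label{orth}
\sum_{l,l'\in Z_i}c_lc_{l'}\bigl(f_{(l+l')/2}-f_{(l-l')/2}\bigr)=0.
\end{equation}
First, suppose that the maximum of $|f_j|$ over $j\in3\mathbb Z$ is attained at $k\in Z_3\cup Z_4$. For the eigenvector with $c_k=1$, all the indices in \eqref{orth} are multiples of $3$. So
$$
|f_k|\le2(1.2^2-1)|f_k|=0.88|f_k|.
$$
Hence $f_j=0$ for $j\in3\mathbb Z$, and the terms $f_{(l-l')/2}$ in \eqref{orth} always vanish. Next, let the maximum of all the $|f_j|$ be attained at $k\in Z_1\cup Z_2$. Then \eqref{orth} gives $|f_k|\le(1.41^2-1)|f_k|$. Since $1.41^2<2$, we get $f=0$.

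By the Fredholm alternative and the inverse function theorem, $\Psi$ is a local diffeomorphism at $q_\tau$.

\smallskip

\textsc{Step 3. Fold.} Use the coordinates $(w,b)$, where $w$ consists of $a$ and of the components of $\Psi$ with $k\ne1,3$, including the mean value. Let $(w_*,0)$ correspond to $q_\tau$, and restrict to $w$ near $w_*$ and $|b|\le\eps$. The entry $c=c(w,b)$ of \eqref{mat} is continuous, and $c(w_*,0)=0$. By \eqref{mat}, both spectra depend only on $w$ and on
$$
\omega(w,b):=b^2+c^2(w,b).
$$
Let $\mathcal U$ be the open set on which $\omega(w,0)<\omega(w,b)<\eps^2$. It contains $(w_*,b)$ for all small $b\ne0$. Since $\omega(w,\pm\eps)\ge\eps^2$, for each $(w,b)\in\mathcal U$ there is $\tilde b$ of the opposite sign with $\omega(w,\tilde b)=\omega(w,b)$. The potentials $(w,b)$ and $(w,\tilde b)$ have the same two spectra.
\end{proof}

The following complement to Theorem~\ref{thm:main} is obtained by the usual perturbation argument.

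\begin{prop}\label{prop:fin}
For every $K>0$, there is $N$ such that the two spectra and the numbers $\int_0^1q(x)\cos k\pi x\,dx$, $k=\overline{0,N}$, determine $q$ in the ball $\|q\|\le K$.
\end{prop}

\begin{proof}
Let $f$ be the difference of two potentials with the same data. Then $f_k=0$ for $k\le N$. For $k>N$, Lemma~\ref{lem:pert}, applied along the segment joining the potentials, gives $|f_k|\le CKk^{-2}\|f\|$. So $\|f\|\le CKN^{-3/2}\|f\|$, and $f=0$ if $N$ is large.
\end{proof}

Thus, the least number of continuous measurements that must be added to the two spectra is finite on every ball. By Theorem~\ref{thm:main}, it tends to infinity with the radius.

\section{Conclusion}\label{sec:concl}

We have shown that Borg's theorem does not extend to any even order $n\ge4$, even when the potential is the only unknown coefficient. The main \textbf{consequences} are the following.
\begin{enumerate}
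\item The smallness assumption in the two-spectra theorem of \cite{GWYB} cannot be removed. It cannot be replaced by a genericity assumption either.
\item Recovery of a potential from one Weyl function does not extend from piecewise analytic potentials to $L_2(0,1)$.
\item The failure occurs for every Borg pair and every choice of the known smooth coefficients. Finitely many additional continuous measurements do not remove it.
\end{enumerate}

Our arguments do not treat odd orders, nor the pairs that violate \eqref{nd} and differ in more than one condition. Non-uniqueness on an open set is proved only for the binomial operator with the conditions \eqref{hs}.

\end{document}
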